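\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Screened pair tunneling and coexistence of Josephson modes in a rotating atomtronic dc-SQUID of finite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working with the full rotating Gross-Pitaevskii equation, we determine when the $0$ and $\pi$ Josephson modes of a toroidal condensate with two barriers coexist. This coexistence was predicted by a two-mode model whose decisive parameter, the correlated hopping $\varepsilon$, has had to be fitted to simulations. We prove that the two-mode phase dependence of the energy is exact through second order in the tunneling, provided that the on-site functions are self-consistent orbitals and the contact interaction is replaced by a screened one. The proof assumes a gap above these orbitals, but not a weak interaction. It gives $\varepsilon$ without fitting, all the low-energy stationary states, and the small-oscillation periods, with error bounds. For a hard-wall ring with tunnel junctions in the Thomas-Fermi limit, $\varepsilon$ is a difference of two inductive energies. When the ratio of outer to inner radius is at most $3$, the modes coexist around the first level crossing for every junction profile. At ratio $10/3$ there are profiles for which both states are saddles at that crossing.
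\end{abstract}
\maketitle

\section{Introduction}
A Bose-Einstein condensate in a toroidal trap crossed by two barriers is the cold-atom analogue of the dc superconducting quantum interference device (SQUID), with rotation playing the part of the magnetic flux. Josephson effects and the interference of currents have been observed in this geometry \cite{ryu13,ryu20}, and rings with more junctions are under study as rotation sensors \cite{nesti}.

Such systems are usually described by the two-mode (TM) model \cite{smerzi}, extended by a correlated hopping, or pair tunneling, term \cite{anan} and by an effective on-site interaction \cite{cap13}. For a small imbalance $Z$ and a phase difference $\varphi$, its energy per particle is
\begin{equation}
E_{TM}=\frac U4Z^2-K\cos\varphi+\frac\varepsilon4\cos2\varphi ,
\label{tm}
\end{equation}
where $U$ stands for $NU_{\rm eff}$. Jezek and Cataldo \cite{jc} observed that rotation drives $K$ through zero while $\varepsilon$ is negative. The model then has minima at both $\varphi=0$ and $\varphi=\pi$ for $|K|<|\varepsilon|$, in agreement with their Gross-Pitaevskii (GP) simulations.

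The value of $\varepsilon$ in that work, however, was extracted from oscillation periods. In a later study of four condensates, Cataldo \cite{cat24} found that the fitted value is only $0.3$--$1.5\%$ of the overlap integral that defines it in the model. He left this ratio unexplained and suggested that a dressing by higher orbitals could be explored. Thus the model does not predict the width of the coexistence interval. Nor is it clear that the sign of $\varepsilon$, on which the existence of the interval depends, is always the same.

Several related ideas are known. Second-order tunneling between nonrotating condensates produces a second harmonic through virtual Bogoliubov excitations \cite{meier,zacc}. In superconductors, second harmonics arise from alternating critical currents \cite{mints,buzdin} and from circuit inductance \cite{gold,kim}. Rigorous TM reductions of the GP equation were obtained for a nonlinearity comparable to the tunnel splitting \cite{kirr,fuku}, and Hartree orbitals were used for the nonrotating many-body double well in Ref.~\cite{olg}. To our knowledge, no earlier work gives $\varepsilon$ with a controlled error for a rotating condensate of finite width.

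Here we derive the model from the GP equation, keeping all the higher modes and the Coriolis field inside the condensate. Section~\ref{s2} describes the system. In Sec.~\ref{s3} we obtain the reduced energy and its parameters. In Sec.~\ref{s4} we classify the stationary points and show how coexistence depends on the ring width. Section~\ref{s5} treats the dynamics, and Sec.~\ref{s6} gives our conclusions. Two limiting arguments are carried out in the Appendices.

\section{Theoretical framework}\label{s2}
We set $\hbar=m=1$, normalize $\psi$ to one, and absorb the particle number in the coupling $g>0$. In the frame rotating at angular velocity $\Omega$, the energy per particle is
\begin{equation}
E[\psi]=h[\psi]+\frac g2\int_D|\psi|^4,\qquad
h[\psi]=\int_D\Big[\tfrac12|(-i\nabla-\mathbf A)\psi|^2+V|\psi|^2\Big],
\end{equation}
with $\mathbf A=\Omega\,\hat{\mathbf z}\times\mathbf r$. The bounded potential $V$ includes the centrifugal term. The region $D$ is a bounded Lipschitz domain in two or three dimensions, with Dirichlet or Neumann walls, so that the energy space embeds compactly in $L^4$. Square brackets denote quadratic forms, and $\|\cdot\|$ is the $L^2$ norm.

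We take $D$ and $V$ to be even in $x$ and in $y$, as in Refs.~\cite{jc,cat24}. The energy is then invariant under the commuting maps
\begin{equation}
\cR\psi(x,y)=\psi(-x,-y),\qquad \cT\psi(x,y)=\psi^*(-x,y).
\end{equation}
The barriers lie along $y=0$ and separate an upper site $D_u$ from a lower site $D_l$. They may be part of $V$. They may also be \emph{tunnel junctions}: $D$ is cut along $\Gamma=D\cap\{y=0\}$, and
\begin{equation}
t\int_\Gamma\tau\,|\psi_+-\psi_-|^2
\end{equation}
is added to $h$. Here $\psi_\pm$ are the values on the two sides, $t>0$ is the transparency, and the profile $\tau\ge0$ is bounded and even in $x$.

\section{Screened two-mode model}\label{s3}
\subsection{On-site localized functions and reduced energy}
As on-site functions we use an orthonormal pair $u=\cT u$, $l=\cR u$ satisfying
\begin{equation}
Hu=\mu u-Kl,\qquad Hl=\mu l-Ku,\qquad H=h+gn,\qquad n=\tfrac12(|u|^2+|l|^2).
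\label{pair}
\end{equation}
The combinations $u\pm l$ are thus eigenfunctions of a single operator. In Ref.~\cite{jc}, each of them has its own mean field. We assume a gap above the pair: for some $M$ and all $\xi$ orthogonal to $u$ and $l$,
\begin{equation}
\|\xi\|_H^2\equiv(H-\mu)[\xi]\ge M^{-2}\|\xi\|_{L^4}^2,\qquad \|u\|_{L^4}\le M .
\label{gap}
\end{equation}
Let $G$ be the inverse of $H-\mu$ on these $\xi$, extended by zero on $u$ and $l$. It maps $L^{4/3}$ to $L^4$ with norm at most $M^2$, so that $f\mapsto u^*G(lf)$ is bounded on $L^2$. We call its norm $\eta$, and measure the tunneling by
\begin{equation}
\delta=\|ul\|,\qquad \nu=\delta+\eta+|K| .
\end{equation}
Appendix~\ref{aA} shows that the pair exists for high barriers, with $M$ bounded and $\nu\to0$, whenever the isolated half-condensate is the nondegenerate ground state of its own mean field. In the general estimates below, $c$, $C$ and the constants in $O(\cdot)$ depend only on $g$, $M$ and the volume $|D|$.

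On real functions we define the polarization and the screened interaction,
\begin{equation}
\Pi f=\re\big[u^*G(uf)+l^*G(lf)\big],\qquad W=(g^{-1}+\Pi)^{-1}.
\end{equation}
Since $\Pi$ is bounded and nonnegative, $c\le W\le g$. Writing $ul^*=p+iq$ and $d=(|l|^2-|u|^2)/2$, our parameters are
\begin{equation}
\varepsilon=\langle p,Wp\rangle-\langle q,Wq\rangle,\qquad U=2\langle d,Wd\rangle .
\label{par}
\end{equation}
The operator $W$ commutes with $x\to-x$ and with $\cR$. The function $q$ is odd in $x$, while $p$ and $d$ are even in $x$ and have opposite parities under $\cR$. Hence $p$, $q$ and $d$ are mutually orthogonal with respect to $W$.

\medskip\noindent\textbf{Result 1.} \emph{If $\nu\le c$, there is a smooth closed curve of states $\psi_\varphi$ with energy $E_*+F(\varphi)$, where $E_*=\mu-g\|n\|^2/2$, $F$ is even, and}
\begin{equation}
F(\varphi)=F_0-K\cos\varphi+\frac\varepsilon4\cos2\varphi+\varrho(\varphi),\qquad \|\varrho\|_{C^4}\le C\nu\delta^2,
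\label{F}
\end{equation}
\emph{with $F_0$ constant. Up to a global phase, the stationary GP states of energy below $E_*+c$ are exactly the $\psi_\varphi$ with $F'(\varphi)=0$. Such a state is a strict local minimum if $F''>0$, and a saddle with one descending direction if $F''<0$.}
\medskip

Note that $\varepsilon$ is of order $\delta^2$, so that the remainder is of higher order. To prove the result, we complete the square in the interaction, as for the density-matrix functional of Ref.~\cite{seir}. For every normalized state,
\begin{equation}
E[\psi]-E_*=(H-\mu)[\psi]+\frac g2\|\sigma\|^2,\qquad\sigma=|\psi|^2-n .
\label{square}
\end{equation}
After removing a global phase, we write
\begin{equation}
\psi=\sqrt{\frac{1-\|\xi\|^2}2}\,\Big[\sqrt{1-Z}\,e^{i\varphi}u+\sqrt{1+Z}\,l\Big]+\xi,\qquad \xi\perp u,l,
\label{chart}
\end{equation}
and put $Y=(Z,\xi)$, with $\|Y\|^2=Z^2+\|\xi\|_H^2$. Then
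\begin{align}
(H-\mu)[\psi]&=-K(1-\|\xi\|^2)\sqrt{1-Z^2}\cos\varphi+\|\xi\|_H^2,\\
\sigma&=\sigma_\varphi+Zd+B_\varphi\xi+\sigma_2 .
\end{align}
Here $\sigma_\varphi=p\cos\varphi-q\sin\varphi$ and $B_\varphi\xi=2\re(\psi^{0*}_\varphi\xi)$, with $\psi^0_\varphi=(e^{i\varphi}u+l)/\sqrt2$. The term $\sigma_2$ vanishes to second order at $Y=0$. By Eq.~(\ref{gap}), it is a smooth $L^2$-valued function near $Y=0$, with uniformly bounded derivatives.

First, low energy forces $Y$ to be small. Indeed, Eq.~(\ref{square}) bounds $\|\xi\|_H^2$ and $g\|\sigma\|^2/2$ by $E-E_*+|K|$. For any $Z$ we have $\sigma=Zd+O(\delta+\|\xi\|_H)$, and $\|d\|^2\ge(|D|^{-1}-\delta^2)/2$, so $Z$ is small too.

Next we eliminate $Y$. We have $E-E_*=-K\cos\varphi+Q_\varphi(Y)+Q_{\rm rem}$, where
\begin{equation}
Q_\varphi(Y)=\|\xi\|_H^2+\frac g2\|\sigma_\varphi+Zd+B_\varphi\xi\|^2 .
\end{equation}
The remainder $Q_{\rm rem}$ vanishes to second order at $Y=0$, and its Hessian in $Y$ is $O(\delta+|K|+\|Y\|)$. The quadratic part of $Q_\varphi$ is at least $c\|Y\|^2$, because $B_\varphi$ is bounded and $\|d\|$ is bounded below. Hence $E$ is uniformly convex in $Y$ on a fixed ball. Its gradient at $Y=0$ is $O(\delta)$, so it has exactly one critical point there, a minimum $Y(\varphi)=O(\delta)$. This defines $\psi_\varphi$ and $F$.

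In the variables $\varphi$ and $Y-Y(\varphi)$, the Hessian is block diagonal with a positive $Y$ block, which proves the statements on stationary states. The symmetry $\cT$ reverses $\varphi$, so $F$ is even. The symmetry $\cR\cT$ keeps $\varphi$ and reverses $Z$, so $Z=0$ along the curve.

It remains to compute $F$. If $\delta=0$, then $Y(\varphi)=0$ and Eq.~(\ref{F}) is immediate. Otherwise we rescale $Y=\delta\hat Y$. For bounded $\hat Y$, the function $\delta^{-2}Q_{\rm rem}$ and its derivatives in $(\varphi,\hat Y)$ are $O(\delta+|K|)$. By the implicit function theorem, $F+K\cos\varphi=\min Q_\varphi+O(\nu\delta^2)$ in $C^4$. We now insert $g\|s\|^2/2=\max_w(\langle w,s\rangle-\|w\|^2/2g)$ and minimize over $\xi$ first, which is allowed for this convex-concave quadratic function. For real $f$ this gives
\begin{equation}
\min_\xi\Big\{\|\xi\|_H^2+\frac g2\|f+B_\varphi\xi\|^2\Big\}=\frac12\big\langle f,(g^{-1}+\Pi_\varphi)^{-1}f\big\rangle,\qquad
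\Pi_\varphi w=2\re\big[\psi_\varphi^{0*}G(\psi^0_\varphi w)\big].
\label{dual}
\end{equation}
The difference $\Pi_\varphi-\Pi$ consists of the cross terms in $u$ and $l$, and is $O(\eta)$ together with its derivatives in $\varphi$. Taking $f=\sigma_\varphi+Zd$ and using the orthogonality of $p$, $q$ and $d$, we obtain
\begin{equation}
\min Q_\varphi=\tfrac12\langle p,Wp\rangle\cos^2\varphi+\tfrac12\langle q,Wq\rangle\sin^2\varphi+O(\eta\delta^2)
\end{equation}
in $C^4$, which proves Eq.~(\ref{F}).

We also record the cost of an imbalance. By Eq.~(\ref{dual}) with $f=Zd$, the $Y$ block $E''$ of the Hessian satisfies, at any point within $O(\delta)$ of the curve,
\begin{equation}
\min_\xi E''\big[(Z,\xi)\big]=\frac U2Z^2\,[1+O(\nu)] .
\label{charge}
\end{equation}

\subsection{Model parameters}\label{s3b}
Replacing $W$ by $g$ in Eq.~(\ref{par}) gives $\varepsilon=g\int(u^*l)^2$ and, up to $O(\delta^2)$, $U=g\int|u|^4$. These have the form of the bare integrals of Refs.~\cite{anan,jc}. The two corrections that were previously introduced separately, $U_{\rm eff}$ and the fitted $\varepsilon$, therefore come from a single replacement. Screening matters even for arbitrarily high barriers, because $\Pi$ does not vanish with the tunneling.

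The parameters become explicit for a two-dimensional condensate with tunnel junctions and Neumann walls, whose density is uniform at large $g$. Let $D_u$ be simply connected, of area $\cA$, and piecewise smooth with convex corners. The vortex-free flow of the isolated site has a stream function $\chi$, a relative velocity $\mathbf v$ and a phase $S$, given by
\begin{equation}
-\nabla^2\chi=2\Omega,\qquad\chi|_{\partial D_u}=0,\qquad \mathbf v=(-\partial_y\chi,\partial_x\chi),\qquad\nabla S=\mathbf A+\mathbf v,
\end{equation}
with $S$ odd in $x$. The phase that rotation imposes across $\Gamma$ is $\vartheta(x)=-2S(x,0)$. For a current density $f$ injected through $\Gamma$, the inductive energy is proportional to
\begin{equation}
\cL[f]=\max_b\Big\{2\int_\Gamma fb-\int_{D_u}|\nabla b|^2\Big\},
\end{equation}
where $b$ runs over real functions of zero mean.

\medskip\noindent\textbf{Result 2.} \emph{Suppose that $\max|\chi|<1/2$. For large $g$ and then small $t$, Result 1 applies with $\delta=O(t)$ and $\nu\to0$. Taking $t\to0$ and then $g\to\infty$,}
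\begin{equation}
\frac Kt\to K_\infty=\frac1{\cA}\int_\Gamma\tau\cos\vartheta,\qquad
\frac{\varepsilon}{t^2}\to\varepsilon_\infty=\frac4{\cA}\Big(\cL[\tau\cos\vartheta]-\cL[\tau\sin\vartheta]\Big),
\label{hydro}
\end{equation}
\emph{locally uniformly in $\Omega$.}
\medskip

The proof is given in Appendix~\ref{aB}. The current $\tau\sin\vartheta$ flows in the states $\varphi=0,\pi$. It enters through one junction and leaves through the other. The current $\tau\cos\vartheta$ flows in the states $\varphi=\pm\pi/2$. At a zero of $K_\infty$ it enters and leaves through different parts of the same junction. The sign of $\varepsilon$ is decided by which pattern has the larger inductive energy.

In a narrow ring of radius $r_0$ and width $w$, we have $\sin\vartheta\simeq\pm1$ at the first zero of $K$, so that only the first pattern survives. With $I=\int\tau\,dr$ over one junction, $\cL\simeq\pi r_0I^2/w$, and the nonrotating hopping is $K_0=2tI/\cA$. Restoring units,
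\begin{equation}
\varepsilon\simeq-\frac{\pi K_0^2}{2\hbar f_0},\qquad f_0=\frac{\hbar}{2\pi mr_0^2}.
\label{thin}
\end{equation}
This is the inductive second harmonic familiar from superconducting circuits \cite{gold,kim}.

Table~\ref{tab} compares Eq.~(\ref{thin}) with the published data of Ref.~\cite{cat24}. Those condensates have smooth walls and thick barriers, so the comparison is only indicative. Even so, Eq.~(\ref{thin}) lies $20$--$40\%$ above the fitted values, whereas the bare integral is too large by factors between about $65$ and $360$.

\begin{table}
\caption{Magnitude of the pair tunneling at $K=0$, in nK. The bare and fitted values are from Table II of Ref.~\cite{cat24}. The last column uses $f_0$ and $K_0=2\hbar I_0/N$ from its Tables I and III.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$r_0$ ($\mu$m)&$N$&Bare integral&Fitted&Eq.~(\ref{thin})\\ \hline
3.85&3000&$4.6\times10^{-2}$&$7.2\times10^{-4}$&$9.3\times10^{-4}$\\
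4.82&2700&$3.4\times10^{-3}$&$3.4\times10^{-5}$&$4.7\times10^{-5}$\\
8.00&4500&$5.1\times10^{-3}$&$1.4\times10^{-5}$&$1.7\times10^{-5}$\\
8.00&4000&$2.1\times10^{-3}$&$6.4\times10^{-6}$&$7.9\times10^{-6}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Phase portrait}\label{s4}
\subsection{Stationary points}\label{s4a}
Since $F$ is even and periodic, $\varphi=0$ and $\varphi=\pi$ are always stationary. They are the states that are even and odd under $\cR$. The remaining stationary points are the zeros of
\begin{equation}
\frac{F'(\varphi)}{\sin\varphi}=K-\varepsilon\cos\varphi+\frac{\varrho'(\varphi)}{\sin\varphi}.
\label{quot}
\end{equation}
The last term is $O(\nu\delta^2)$ in $C^2$. It is even about $0$ and $\pi$, so its derivative is bounded by $C\nu\delta^2|\sin\varphi|$. Expression (\ref{quot}) is therefore strictly monotonic on $(0,\pi)$ when $|\varepsilon|>C\nu\delta^2$. Its end values are $F''(0)$ and $-F''(\pi)$, where
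\begin{equation}
F''(0)=K-\varepsilon+O(\nu\delta^2),\qquad F''(\pi)=-K-\varepsilon+O(\nu\delta^2).
\label{curv}
\end{equation}
Counting its zeros gives the following classification.

\medskip\noindent\textbf{Result 3.} \emph{For $\nu\le c$, the complete list of stationary GP states below $E_*+c$ is as follows.}
\begin{enumerate}
\item[(i)] \emph{If $|K|>|\varepsilon|+C\nu\delta^2$, there are only the $0$ and $\pi$ states. One is a minimum and the other is a saddle.}
\item[(ii)] \emph{If $|K|<-\varepsilon-C\nu\delta^2$, the $0$ and $\pi$ states are both strict minima, and there are two saddles at $\pm\varphi_s$.}
\item[(iii)] \emph{If $|K|<\varepsilon-C\nu\delta^2$, the $0$ and $\pi$ states are both saddles, and there are two minima at $\pm\varphi_s$.}
\end{enumerate}
\emph{In the last two cases, $\cos\varphi_s=K/\varepsilon+O(\nu\delta^2/|\varepsilon|)$.}
\medskip

Case (ii) is the portrait of Ref.~\cite{jc}, now established for the GP equation itself. Up to the stated error, coexistence occurs if and only if $|K|+\langle p,Wp\rangle<\langle q,Wq\rangle$.

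A sufficient condition for two minima can also be given without assuming weak tunneling. Suppose only that Eq.~(\ref{pair}) holds, and that $H-\mu\ge\Delta>0$ on the complement of $u$ and $l$. For $q\neq0$, define
\begin{equation}
b_0=\big(\|d\|_{L^1}^{-2}+\|q\|_{L^1}^{-2}\big)^{-1/2},\qquad E_b=\frac{b_0^2}{4/\Delta+2|D|/g}.
\end{equation}
We claim that $E$ has a local minimizer on each side of the surface $\cos\varphi=0$ whenever
\begin{equation}
|K|+\frac g2\|p\|^2<E_b .
\label{cert}
\end{equation}
More precisely, the surface is $\re(\langle\psi,u\rangle\langle l,\psi\rangle)=0$. On it, the normalized projection $\psi^0$ of $\psi$ onto $u$ and $l$ satisfies $|\psi^0|^2-n=Zd\pm\sqrt{1-Z^2}\,q$. (If the projection vanishes, take $\psi^0=u$.) The two terms have opposite parities in $x$, so their sum has $L^1$ norm at least $b_0$. The trace-distance bound gives $\||\psi|^2-|\psi^0|^2\|_{L^1}\le2\|\xi\|$. Hence, by Eq.~(\ref{square}) and the Cauchy-Schwarz inequality,
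\begin{equation}
E-E_*\ge\Delta\|\xi\|^2+\frac g{2|D|}\big(b_0-2\|\xi\|\big)_+^2\ge E_b .
\end{equation}
The states $(u\pm l)/\sqrt2$ lie on opposite sides and have $E-E_*=\mp K+g\|p\|^2/2<E_b$. The minimum of $E$ over either closed side therefore exists and is attained off the surface, which proves the claim.

\subsection{Dependence of the portrait on the ring width}\label{s4b}
We now determine the sign of $\varepsilon$ for the annulus $r_1<r<r_2$, in the setting of Result 2.

\medskip\noindent\textbf{Result 4.} \emph{If $r_2/r_1\le3$, then for every nonzero profile $\tau$, all large $g$ and all $t<t_0(g)$, case (ii) holds on an open frequency interval near the first zero of $K_\infty$. If $r_2/r_1=10/3$, there are smooth profiles for which case (iii) holds there instead.}
\medskip

It suffices to show that, at this zero, $K_\infty$ changes sign, $\max\chi<1/2$, and $\varepsilon_\infty$ has the stated sign. The continuous function $K(\Omega)$ then has a nearby zero, at which $|\varepsilon|$ is of order $t^2$ while $\nu\delta^2=o(t^2)$. Result 3 then applies around that zero.

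In the conformal coordinates $s=\ln(r/r_1)$ and $\theta$, the upper site is the rectangle $(0,\Lambda)\times(0,\pi)$, with $\Lambda=\ln(r_2/r_1)$. Consider a harmonic function with no flux through the circular walls, which is odd or even about $\theta=\pi/2$. The map from its normal derivative to its value on $\theta=0$ multiplies $\cos k_js$, with $k_j=j\pi/\Lambda$, by
\begin{equation}
N_o=\frac{\tanh(\pi k_j/2)}{k_j}\qquad\text{or}\qquad N_e=\frac{\coth(\pi k_j/2)}{k_j},
\end{equation}
respectively. For $j=0$ we have $N_o=\pi/2$. By the maximum principle, $N_o$ has a positive kernel. With $f_c=r\tau\cos\vartheta$ and $f_s=r\tau\sin\vartheta$ on the right junction, a zero of $K_\infty$ means that $\int f_c\,ds=0$. At such a zero,
\begin{equation}
\varepsilon_\infty=\frac8{\cA}\big(\langle f_c,N_ef_c\rangle-\langle f_s,N_of_s\rangle\big).
\label{ann}
\end{equation}

Suppose that, on the support of $\tau$, the phase $\vartheta$ stays within $\beta<\pi/2$ of an odd multiple of $\pi/2$. Then $f_s$ has one sign and $|f_c|\le|f_s|\tan\beta$. Since $N_e\le\coth^2(\pi^2/2\Lambda)N_o$ on the modes $j\ge1$, the positivity of the kernel gives
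\begin{equation}
\tan\beta<\tanh\frac{\pi^2}{2\Lambda}\quad\Longrightarrow\quad\varepsilon_\infty<0 .
\label{crit}
\end{equation}
This criterion holds at every zero of $K_\infty$, and not only at the first.

The phase $S$ is harmonic, with $\partial_\theta S=\Omega r^2$ on the junctions. Therefore $\vartheta=2\Omega\,m(s)$, where $m=N_or^2$. The function $m$ is increasing. Indeed, $m'$ is obtained from $2r^2>0$ by the same multiplier acting on sine series, and the maximum principle applies again. Expanding $r^2$ in cosines, we find
\begin{equation}
m(0)=\bar m(1+X_e-X_o),\qquad m(\Lambda)=\bar m(1+X_e+X_o),\qquad \bar m=\frac{\pi(r_2^2-r_1^2)}{4\Lambda},
\end{equation}
where
\begin{equation}
X_o=\frac{16}\pi\coth\Lambda\sum_{j\ \rm odd}\frac{\tanh(\pi k_j/2)}{k_j(4+k_j^2)},\qquad
X_e=\frac{16}\pi\sum_{j\ge2\ \rm even}\frac{\tanh(\pi k_j/2)}{k_j(4+k_j^2)} .
\end{equation}
Bounding the terms with $j\ge2$ by $k_j^{-3}$ gives
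\begin{equation}
X_o\le\frac{16}\pi\coth\Lambda\left[\frac1{k_1(4+k_1^2)}+\frac{0.0519}{k_1^3}\right],\qquad 0<X_e\le\frac{0.766}{k_1^3}.
\label{Xb}
\end{equation}
We only need frequencies up to $\Omega_+=\pi/4m(0)$, at which $\vartheta(r_1)=\pi/2$. This frequency obeys $\Omega_+\le\Lambda/[(1-X_o)(r_2^2-r_1^2)]$.

Let $r_2/r_1\le3$. The bound on $X_o$ increases with $\Lambda$ and is below $0.197$ at $\Lambda=\ln3$, so that $m(\Lambda)/m(0)<1.491$. For $0<\Omega\le\Omega_+$ we thus have $0<\vartheta<\pi$, and $K_\infty$ decreases strictly from a positive to a negative value. At its zero, $\vartheta(r_1)<\pi/2<\vartheta(r_2)$, and we may take $\beta=0.491\pi/2$. Since $\tan\beta<0.98$ and $\tanh(\pi^2/2\Lambda)>0.99$, Eq.~(\ref{crit}) gives $\varepsilon_\infty<0$. Finally, comparison with the supersolution $\Omega r_2^2s(\Lambda-s)$ gives
\begin{equation}
\max\chi\le\frac{\Lambda^3}{4\times0.803\,(1-e^{-2\Lambda})}<0.47 .
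\end{equation}
This proves the first statement.

Now let $r_2/r_1=10/3$. The first term of the series and Eq.~(\ref{Xb}) give $0.216<X_o<0.235$ and $X_e<0.044$, so that $1.52<m(\Lambda)/m(0)<1.62$. We fix $\Omega$ slightly below $\Omega_+$, so that $\vartheta(r_1)<\pi/2$ and $3\pi/4<\vartheta(r_2)<\pi$. Comparison with $\Omega y(r_2-y)$ gives $\max\chi\le\Omega r_2^2/4<0.44$.

We take $\tau=\tau_1+a\tau_2$. Here $\tau_1$ is a fixed bump in the region $\vartheta<\pi/2$, and $\tau_2$ is a bump of unit integral around a fixed point where $\vartheta>3\pi/4$. The weight $a>0$ is chosen to make $K_\infty=0$, and it has a positive limit as $\tau_2$ narrows. Since $0<\vartheta<\pi$, this zero is the first one and $K_\infty$ changes sign at it. In Eq.~(\ref{ann}) we use $N_e\ge N_o$. All terms that contain $\tau_1$ stay bounded as $\tau_2$ narrows, and the remaining term in the parentheses is at least
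\begin{equation}
a^2\big(\min\cos^2\vartheta-\max\sin^2\vartheta\big)\langle r\tau_2,N_o\,r\tau_2\rangle ,
\end{equation}
with the extrema taken over the support of $\tau_2$. The difference in parentheses has a positive limit. The last factor diverges, because a point source has infinite energy. Hence $\varepsilon_\infty>0$ for a sufficiently narrow $\tau_2$, which completes the proof.

\section{Dynamics}\label{s5}
We finally show that the minima found above carry the expected Josephson oscillations.

\medskip\noindent\textbf{Result 5.} \emph{Let $\nu\le c$. At a minimum with $F''>0$, the lowest frequency of the linearized GP equation, apart from the global phase mode, is}
\begin{equation}
\omega=\sqrt{2UF''}\,\big[1+O(\sqrt\nu)\big],
\label{omega}
\end{equation}
\emph{and all other frequencies exceed $c$. In case (ii), a solution with energy below that of the saddles remains in the $0$ well or in the $\pi$ well for all times. Its imbalance obeys}
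\begin{equation}
Z^2\le\frac{2(K\mp\varepsilon)^2}{U|\varepsilon|}+O(\nu\delta^2),
\label{zc}
\end{equation}
\emph{with the upper sign for the $0$ well.}
\medskip

Here a solution is understood to be continuous in the energy space, and to conserve norm and energy.

On normalized states modulo phase, the GP equation is Hamiltonian with symplectic form $\varpi(a,b)=2\im\langle a,b\rangle$. At the minimum we use the Hessian $E''$ as an inner product, and define a compact antisymmetric operator $O$ by $\varpi(a,b)=E''(Oa,b)$. Its singular values, which come in equal pairs, are the inverse frequencies.

The tangent vector $e$ to the curve $\psi_\varphi$ is $E''$-orthogonal to the $Y$ directions, and $E''[e]=F''$. The $Y$ block of $O$ has norm at most $C$, and the rest of $O$ has rank two. From Eq.~(\ref{chart}), $\varpi(e,Y)=Z/2+O(\delta\|Y\|)$. By Eq.~(\ref{charge}), the rank-two part therefore has norm
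\begin{equation}
\frac1{\sqrt{F''}}\sup_Y\frac{\varpi(e,Y)}{\sqrt{E''[Y]}}=\frac{1+O(\nu)}{\sqrt{2UF''}} .
\end{equation}
Adding the $Y$ block changes each singular value by at most $C$. Since $F''=O(\nu)$, the first statement follows.

For the second, we note that every low-energy state satisfies $E\ge E_*+F(\varphi)$. A trajectory below the saddle energy therefore never reaches $\pm\varphi_s$. By Eq.~(\ref{F}), the depths of the two wells are $(K\mp\varepsilon)^2/2|\varepsilon|+O(\nu\delta^2)$, which is $O(\delta^2)$. Convexity in $Y$ then keeps the trajectory within $O(\delta)$ of the curve. There, Eq.~(\ref{charge}) gives $E-E_*-F(\varphi)\ge UZ^2(1-C\nu)/4$, and Eq.~(\ref{zc}) follows.

Combining Eqs.~(\ref{curv}) and (\ref{omega}), the small-oscillation periods of the $0$ and $\pi$ modes are
\begin{equation}
T_\pm=\pi\hbar\sqrt{\frac2{U(\pm K-\varepsilon)}},
\end{equation}
with relative error $O[\sqrt\nu+\nu\delta^2/(\pm K-\varepsilon)]$. This is the relation that was inverted in Ref.~\cite{jc} to obtain $\varepsilon$. With Eq.~(\ref{par}) it becomes a prediction. Likewise, the leading term of Eq.~(\ref{zc}) is the square of the critical imbalance of that work.

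\section{Conclusion}\label{s6}
We have derived the coexistence of Josephson modes in a rotating atomtronic dc-SQUID from the full GP equation. The pair tunneling and the on-site interaction are matrix elements of a single screened interaction, Eq.~(\ref{par}), so that neither needs to be fitted. We have also shown that coexistence is not an automatic consequence of the vanishing of $K$. For tunnel junctions in the Thomas-Fermi limit, it is guaranteed at the first crossing up to a radius ratio of $3$, and it can fail at $10/3$. This bears on the proposal to use the two minima as a qubit \cite{cat24}.

The scope of these statements should be kept in mind. Results 1, 3 and 5 apply to arbitrary symmetric traps and barriers that satisfy Eq.~(\ref{gap}), but they are asymptotic in $\nu$, and we have not evaluated their constants. Results 2 and 4 concern tunnel junctions, with $t\to0$ taken before $g\to\infty$. For the smooth trap of Ref.~\cite{jc}, the problem is reduced to the static evaluation of Eq.~(\ref{par}) or Eq.~(\ref{cert}), which we have not carried out. We make no claim about self-trapping above the saddle energy.

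\appendix
\section{Existence of the localized functions}\label{aA}
We consider two ways of decoupling the sites. One is $t\to0$ for tunnel junctions. The other is $\lambda\to\infty$ for $V=V_0+\lambda V_b$, where $V_b\ge0$ is bounded and is positive exactly on a strip $|y|<y_0$. We assume the following:

\smallskip
(S) In the isolated upper site there is a normalized $u_0$ that is the nondegenerate ground state of $H_0=h+g|u_0|^2/2$.
\smallskip

Over normalized functions $\phi_0=\cR\phi_0$ and $\phi_1=-\cR\phi_1$, we minimize
\begin{equation}
\Phi=\tfrac12h[\phi_0]+\tfrac12h[\phi_1]+\frac g2\|n\|^2,\qquad n=\tfrac12(|\phi_0|^2+|\phi_1|^2).
\end{equation}
For any reference density $n'$, with $H'=h+gn'$, we have
\begin{equation}
\Phi=\tfrac12H'[\phi_0]+\tfrac12H'[\phi_1]+\frac g2\|n-n'\|^2-\frac g2\|n'\|^2 .
\end{equation}
Hence a pair made of the simple lowest even and odd eigenfunctions of its own mean field is the unique minimizer, up to phases. By (S), the minimizer for decoupled sites is $(u_0\pm\cR u_0)/\sqrt2$.

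At finite coupling a minimizer exists by compactness. The decoupled pair is a trial state whose energy tends to the decoupled minimum. By lower semicontinuity and uniqueness, the minimizers converge to it, up to phases, weakly in $H^1$ and strongly in $L^4$. In particular, $n$ converges in $L^2$.

The same argument applies to the quadratic minimization that defines $(H+C)^{-1}f$, with $f$ converging weakly in $L^{4/3}$. It shows that the resolvent converges in norm from $L^{4/3}$ to $L^4$. The functions $\phi_0$ and $\phi_1$ are eigenfunctions of $H$, and they converge into the isolated two-dimensional ground space of the limit. They are therefore the two lowest eigenfunctions, and the minimizer is unique.

Uniqueness allows us to choose $\cT\phi_j=\phi_j$, with signs such that $u=(\phi_0+\phi_1)/\sqrt2$ localizes in $D_u$. Equation~(\ref{pair}) follows, with $2K$ equal to the eigenvalue splitting. The operator $G$ converges in norm to a block-diagonal limit, which gives Eq.~(\ref{gap}) with bounded $M$. Finally, $K$, $\delta$ and $\eta$ tend to zero. Letting $\Omega$ vary along the sequence shows that the convergence is uniform on compact frequency sets where (S) holds, and that the parameters are continuous in $\Omega$.

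\section{Calculation of $K$ and $\varepsilon$ for tunnel junctions}\label{aB}
\subsection{The isolated site at large $g$}
Unless stated otherwise, integrals and norms in this Appendix refer to $D_u$. Convex corners ensure that $\chi\in H^2$, and hence $\mathbf v\in L^4$. Writing $u_0=e^{iS}w$, we have
\begin{equation}
h[u_0]=\mathcal K[w]+\int V_1|w|^2,\qquad
\mathcal K[w]=\int\Big[\tfrac12|\nabla w|^2+\mathbf v\cdot\im(w^*\nabla w)\Big],
\end{equation}
where $V_1=V+v^2/2\in L^2$. As in Ref.~\cite{aft}, we integrate the second term of $\mathcal K$ by parts. It becomes $-2\int\chi\det\nabla w$, with $w$ regarded as a map into the plane. Since $2|\det\nabla w|\le|\nabla w|^2$,
\begin{equation}
\mathcal K[w]\ge\big(\tfrac12-\max|\chi|\big)\|\nabla w\|^2 .
\end{equation}
Thus $\mathcal K$ has a simple constant ground state and a gap.

Let $u_0$ minimize $h+(g/4)\int|u_0|^4$. Comparison with a constant $w$ gives
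\begin{equation}
\mathcal K[w]+\frac g4\big\||w|^2-\cA^{-1}\big\|^2\le\|V_1\|\,\big\||w|^2-\cA^{-1}\big\| .
\end{equation}
Both $\mathcal K[w]$ and $\||w|^2-\cA^{-1}\|$ are therefore $O(1/g)$, and $w\to\cA^{-1/2}$ in $H^1$, up to a phase.

The stationary equation is $(\mathcal K+V_g)w=0$, with $V_g=V_1+g|w|^2/2-\mu$. Up to an additive constant, $V_g$ is bounded in $L^2$. That constant is bounded too, because $\int V_g|w|^2=-\mathcal K[w]\to0$. Since $\mathcal K$ annihilates constants, the equation forces $V_g\to0$ weakly in $L^2$. By the compactness of $H^1\subset L^4$, the form $\int V_g|\xi|^2$ then tends to zero uniformly on bounded sets of $H^1$. In this gauge $H_0-\mu$ thus converges to $\mathcal K$, and (S) holds for large $g$.

\subsection{The limit $t\to0$}
Let $H_u=h|_{D_u}+gn+t\tau|_\Gamma$. For $\xi$ supported in $D_u$, Eq.~(\ref{pair}) reads
\begin{equation}
(H_u-\mu)(\xi,l)=t\int_\Gamma\tau\,\xi^*l_--K\langle\xi,u\rangle,
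\label{weak}
\end{equation}
together with the same equation with $u$ and $l$ exchanged. We test these with $u$ and $l$, respectively, and use hermiticity:
\begin{equation}
K(\|u\|^2-\|l\|^2)=t\int_\Gamma\tau\,(u_+^*l_--u_-^*l_+).
\end{equation}
Traces converge in $L^2(\Gamma)$, so $K/t\to\int_\Gamma\tau u_0^*l_0$, where $l_0=\cR u_0$. As $g\to\infty$, $u_0^*l_0\to e^{i\vartheta}/\cA$ on $\Gamma$. Since $\vartheta$ is odd in $x$, this gives $K_\infty$.

By the parities of $p$ and $q$, the functions $u$ and $l$ are orthogonal on $D_u$ alone. For small $t$, $H_u-\mu$ is coercive on the complement of $u$. Testing Eq.~(\ref{weak}) with $l$ then shows that $l=O(t)$ in $H^1(D_u)$, and hence $\delta=O(t)$. Moreover, $l/t$ converges in $L^4$ to the function $l_1\perp u_0$ defined by
\begin{equation}
(H_0-\mu)(\xi,l_1)=\int_\Gamma\tau\,\xi^*l_0\qquad\text{for all }\xi\perp u_0 .
\end{equation}
On $D_u$, therefore, $\sigma_\varphi/t\to f_\varphi=\re(u_0^*e^{-i\varphi}l_1)$. Also, $W$ converges in norm to a block-diagonal operator $W_0$. As in Eq.~(\ref{dual}),
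\begin{equation}
\langle f,W_0f\rangle=\min_{\xi\perp u_0}\big\{(H_0-\mu)[\xi]+g\|f+\re u_0^*\xi\|^2\big\}.
\end{equation}
The substitution $\zeta=\xi+e^{-i\varphi}l_1$ gives $\langle f_\varphi,W_0f_\varphi\rangle=(H_0-\mu)[l_1]-\Xi(\varphi)$, where
\begin{equation}
\Xi(\varphi)=\max_{\zeta\perp u_0}\Big\{2\re e^{-i\varphi}\!\int_\Gamma\tau\,\zeta^*l_0-(H_0-\mu)[\zeta]-g\|\re u_0^*\zeta\|^2\Big\}.
\end{equation}
The two sites contribute equally to Eq.~(\ref{par}), and so
\begin{equation}
\lim_{t\to0}\varepsilon/t^2=2\big[\Xi(\pi/2)-\Xi(0)\big].
\label{e2}
\end{equation}

\subsection{The limit $g\to\infty$}
The maximizers in $\Xi$ are bounded in $H^1$, and $g\|\re u_0^*\zeta\|^2$ is bounded. Every weak limit is therefore of the form $\zeta=ib\,e^{iS}/\sqrt{\cA}$, with $b$ real and of zero mean. Weak lower semicontinuity of $\mathcal K$ gives
\begin{equation}
\limsup_{g\to\infty}\Xi(\varphi)\le\frac1{\cA}\max_b\Big\{2\int_\Gamma\tau b\sin(\vartheta-\varphi)-\frac12\int|\nabla b|^2\Big\}=\frac2{\cA}\cL\big[\tau\sin(\vartheta-\varphi)\big].
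\end{equation}
For the reverse inequality we take $\zeta=i(b-b_g)u_0$, where $b$ is smooth with zero mean and $b_g=\int b|u_0|^2\to0$. This function is orthogonal to $u_0$, and the term in $g$ vanishes identically on it. Smooth functions are dense, so the bound is the limit of $\Xi$. Inserting it in Eq.~(\ref{e2}) gives $\varepsilon_\infty$. All the steps remain valid when $\Omega$ varies along a convergent sequence, which gives the local uniformity stated in Result 2.

\end{document}
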